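\documentclass[oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{propA}{Proposition \ref{prop:hurewicz}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Si}{\Sigma^{\infty}}
\newcommand{\pc}[1]{{#1}_{p}^{\wedge}}

\title{On cup products and $p$-complete suspension spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barthel and Bousfield that, among $p$-complete nilpotent spaces, those with $p$-complete suspension spectrum are exactly those whose homotopy groups are bounded $p$-torsion. The obstruction is a single cup product: it is nonzero in the rational cohomology of the $p$-completed $n$-sphere, and it lies in a degree in which the corresponding $p$-completed spectrum has no rational cohomology.
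\end{abstract}

\maketitle

\section{Introduction}

Both spaces and spectra can be completed at a prime $p$, by work of Bousfield and Kan~\cite{BK} and of Bousfield~\cite{Bou}, but the suspension spectrum of a $p$-complete space is in general no longer $p$-complete. For nilpotent spaces, Barthel and Bousfield~\cite[Thm.~4.7]{BB} determined exactly when it is. The purpose of this note is to give a simpler proof of their result:

\begin{thmA}
Let $X$ be a $p$-complete nilpotent space. The spectrum $\Si X$ is $p$-complete if and only if every homotopy group of $X$ is bounded $p$-torsion.
\end{thmA}

The substance lies in the ``only if'' direction. We derive it from the following statement, in which nilpotence plays no role.

\begin{propA}
If a connected space $X$ and its suspension spectrum are both $p$-complete, then the rational Hurewicz map $\pi_nX \to H_n(X;\Q)$ is zero for all $n\ge 1$.
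\end{propA}

The argument runs as follows. A class with nonzero rational Hurewicz image extends to a map $g\colon S^n_p \to X$ from the $p$-completed sphere, and $g$ is surjective on $H^n(-;\Q)$. Stably, $g$ factors through $\pc{(\Si S^n)}$, so it is zero on $H^{2n}(-;\Q)$. Hence all products of classes in $H^n(S^n_p;\Q)$ vanish. This is false, as one sees by mapping $S^n\times S^n$ to the cofiber of $S^n \to S^n_p$.

The idea of mapping $S_p^n$ to $X$ and looking in degree $2n$ is taken from~\cite{BB}, which contains the only earlier proof we know of. There, a rational subgroup is constructed in $H_{2n}(S^n_p;\Z)$ and followed into $H_{2n}(X;\Z)$. This requires a homological criterion for $p$-completeness, based on an extension of Serre theory \cite[\S3]{BB}; the rational homology of $K(\Z_p,n)$ and the symmetric and exterior powers of $\Z_p$ \cite[5.1, 5.3]{BB}; a stable range argument that lifts classes from $K(\Z_p,n)$ to $S^n_p$ \cite[3.4, 4.3]{BB}; and a study of derived completions of nilpotent groups \cite[2.4, 4.4]{BB}. The proof below needs none of these. For the easier ``if'' direction we keep the Serre class argument of~\cite{BB}. The methods of that paper also yield uncountable rational vector spaces in homology and stable homotopy \cite[4.5]{BB}, a further result that we neither use nor reprove.

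\subsection*{Conventions}

We fix a prime $p$ and write $\Z_p$ and $\Q_p$ for the $p$-adic integers and numbers. A group is bounded $p$-torsion if its exponent divides some power of $p$; in the theorem, this power may depend on the degree. Spaces are pointed and have the homotopy type of CW complexes, nilpotent spaces are connected, and homology and cohomology are reduced except in the Serre spectral sequence. The sphere spectrum is denoted by $\bS$.

\section{Preliminaries}

This section collects the standard material that we use.

\subsection{Derived $p$-complete abelian groups}

An abelian group $A$ is derived $p$-complete if $\Hom(\Z[1/p],A)$ and $\Ext(\Z[1/p],A)$ vanish. These groups are $\lim$ and $\lim^1$ of the tower $A \xleftarrow{p} A \xleftarrow{p} \cdots$, so the condition says that for each sequence $(a_i)_{i \ge 0}$ in $A$ the system
\begin{equation}\label{eq:system}
x_i = a_i + px_{i+1} \qquad (i \ge 0) \tag{$*$}
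\end{equation}
has exactly one solution in $A$. In particular, bounded $p$-torsion abelian groups are derived $p$-complete, and a derived $p$-complete group has no nonzero subgroup $D$ with $pD=D$.

\begin{lem}\label{lem:algebra}
Let $A$ be a derived $p$-complete abelian group.
\begin{enumerate}
\item A homomorphism $\phi\colon\Z_p \to A$ with $\phi(1)=0$ is zero.
\item A homomorphism $\phi\colon\Z_p \to A$ with $\phi(1)$ of infinite order is injective.
\item If $A$ is a torsion group, then it is bounded $p$-torsion.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The image of $\phi$ is a quotient of $\Z_p/\Z$, so it is $p$-divisible and hence zero.

(2) If $\phi(c)=0$ with $c \neq 0$, then $\phi(c\Z_p)=0$, by (1) applied to $a \mapsto \phi(ca)$. As $c\Z_p$ contains a power of $p$, the element $\phi(1)$ would have finite order.

(3) The map $A \to \widehat A = \lim_k A/p^kA$ is onto, because a solution of \eqref{eq:system} gives a preimage $x_0$ of $\sum_i p^ia_i$. Thus $\widehat A$ is a torsion $\Z_p$-module, and so it is the union of its closed subgroups $\ker(p^m)$. The limit topology is completely metrizable, so by Baire's theorem one of these subgroups is open and therefore contains some $p^k\widehat A$. It follows that $p^r\widehat A=0$ for some $r$. Then $p^r$ kills the quotient $A/p^{r+1}A$ of $\widehat A$, which means that $p^rA$ is $p$-divisible. Hence $p^rA=0$.
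\end{proof}

Part (3) is classical and also appears as \cite[Lem.~2.2]{BB}. Our argument is in the spirit of Bhatt~\cite{Bha}, who obtains a more general statement from the open mapping theorem.

\subsection{Spaces and spectra}

We write $Y \to \pc{Y}$ for the Bousfield--Kan $p$-completion of a space, or for the localization of a spectrum at the mod $p$ Moore spectrum, and call $Y$ $p$-complete if this map is an equivalence. By naturality, any map from $Y$ to a $p$-complete object factors up to homotopy through $\pc{Y}$. The following facts are in \cite[Ch.~VI, \S5]{BK} for spaces and in \cite[Prop.~2.5, Thm.~3.1]{Bou} for spectra.

\begin{thm}[Bousfield, Kan]\label{thm:standard}\
\begin{enumerate}
\item If $X$ is a $p$-complete nilpotent space, then $\pi_nX$ is derived $p$-complete for $n \ge 2$.
\item For $n\ge 1$, the space $S^n_p = \pc{(S^n)}$ is nilpotent, $p$-complete and $(n-1)$-connected, with $\pi_nS^n_p \cong \Z_p$. The map $S^n \to S^n_p$ represents $1\in\Z_p$ and is a mod $p$ homology equivalence.
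\item A spectrum is $p$-complete precisely when all of its homotopy groups are derived $p$-complete.
\item A mod $p$ homology equivalence of connective spectra induces an equivalence of $p$-completions, and $\pi_*(\pc{\bS}) \cong \pi_*\bS\otimes\Z_p$.
\end{enumerate}
\end{thm}

We also need two facts about rational homology. First, $\pi_k\bS$ is finite for $k>0$ by Serre's theorem~\cite{Ser}, so that $\pi_*E\otimes\Q \cong H_*(E;\Q)$ for every spectrum $E$. Second, there is the rational Hurewicz theorem: if $X$ is nilpotent, $n \ge 2$, and $\pi_iX$ is torsion for $i<n$, then the Hurewicz map $\pi_nX\otimes\Q \to H_n(X;\Q)$ is an isomorphism. This is the ordinary Hurewicz theorem for the rationalization of $X$ \cite[Ch.~V, \S3]{BK}.

\section{Stable and unstable completeness}

We begin by finding the cup product, and then deduce the two results stated in the introduction.

\subsection{Completed spheres}

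Recall that the Whitehead product $[a,b] \in \pi_{2n-1}Y$ of $a,b \in \pi_nY$ is natural in $Y$, and that it vanishes if and only if $(a,b)\colon S^n\vee S^n \to Y$ extends over $S^n\times S^n$. It is biadditive for $n \ge 2$ and is the commutator for $n=1$; see \cite[Ch.~X, \S7]{Whi}.

\begin{lem}\label{lem:cup}
For every $n \ge 1$, there are two classes in $H^n(S^n_p;\Q)$ with nonzero product.
\end{lem}
\begin{proof}
For all $a,b \in \pi_nS^n_p=\Z_p$ we have
\[
[a,b] = [1,ab] \quad\text{in } \pi_{2n-1}S^n_p,
\]
where $1$ and $ab$ refer to the ring structure of $\Z_p$. For $n=1$, both sides are commutators in an abelian group. For $n \ge 2$ and fixed $b$, the map $a \mapsto [a,b]-[1,ab]$ is a homomorphism to a derived $p$-complete group that kills $1$, so it is zero by Lemma~\ref{lem:algebra}(1).

Form the cofiber sequence $S^n \to S^n_p \xrightarrow{q} C$. Then $H_n(C;\Q) = \Q_p/\Q$ is an infinite-dimensional $\Q$-vector space spanned by the image of $\Z_p$. Choose $a,b \in \Z_p$ whose images in it are linearly independent, and choose $u,v \in H^n(C;\Q)$ with
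\[
u(a)=v(b)=1, \qquad u(b)=v(a)=0.
\]
Since $q_*(1)=0$ in $\pi_nC$, the identity above gives $[q_*a,q_*b] = [q_*(1),q_*(ab)] = 0$. Therefore $(q_*a,q_*b)$ extends to a map $S^n\times S^n \to C$. This map pulls $u$ and $v$ back to the two standard generators of $H^n(S^n\times S^n;\Q)$, whose product is nonzero. Hence $uv \neq 0$.

Finally, $S^n \to S^n_p$ is injective on rational homology and thus surjective on rational cohomology. By the long exact sequence, $q^*$ is injective, so $q^*u\cdot q^*v \ne 0$.
\end{proof}

That $H_{2n}(S^n_p;\Q)$ is nonzero was known: see \cite[Ch.~VI, 5.7]{BK} for odd $n$ and \cite[Lem.~4.3]{BB} for all $n$. Lemma~\ref{lem:cup} is a cohomological counterpart of these results, and our contribution is its direct proof.

\subsection{The main theorem}

\begin{prop}\label{prop:hurewicz}
If a connected space $X$ and its suspension spectrum are both $p$-complete, then the rational Hurewicz map $\pi_nX \to H_n(X;\Q)$ is zero for all $n\ge 1$.
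\end{prop}
\begin{proof}
Suppose that $f\colon S^n \to X$ is nonzero on rational homology. As $X$ is $p$-complete, $f$ extends to a map $g\colon S^n_p \to X$. By the Hurewicz theorem, $\pi_n\Si S^n_p \cong H_n(S^n_p;\Z) \cong \Z_p$. The homomorphism
\[
g_*\colon \Z_p \cong \pi_n\Si S^n_p \longrightarrow \pi_n\Si X
\]
has derived $p$-complete target and sends $1$ to the stable class of $f$, which has infinite order. By Lemma~\ref{lem:algebra}(2), it is injective. Tensoring with $\Q$ and dualizing, we find that $g^*\colon H^n(X;\Q) \to H^n(S^n_p;\Q)$ is surjective. Since $g^*$ preserves products, Lemma~\ref{lem:cup} shows that $g^*$ is nonzero on $H^{2n}(X;\Q)$.

On the other hand, $\Si X$ is $p$-complete, so $\Si g$ factors through $\pc{(\Si S^n_p)}$. By Theorem~\ref{thm:standard}(2) and (4), this spectrum is equivalent to $\Sigma^n\pc{\bS}$, and
\[
H_{2n}(\Sigma^n\pc{\bS};\Q) \cong \pi_n\bS\otimes\Q_p = 0.
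\]
Thus $g^*$ is zero on $H^{2n}(X;\Q)$, a contradiction.
\end{proof}

\begin{thm}[Barthel, Bousfield]\label{thm:main}
Let $X$ be a $p$-complete nilpotent space. The spectrum $\Si X$ is $p$-complete if and only if every homotopy group of $X$ is bounded $p$-torsion.
\end{thm}
\begin{proof}
In this proof, ``bounded'' is short for ``bounded $p$-torsion''.

Suppose that $\Si X$ is $p$-complete. We show by induction on $n$ that $\pi_nX$ is bounded. The group $(\pi_1X)^{\mathrm{ab}} \cong H_1(X;\Z) \cong \pi_1\Si X$ is torsion by Proposition~\ref{prop:hurewicz} and derived $p$-complete by Theorem~\ref{thm:standard}(3), so it is bounded by Lemma~\ref{lem:algebra}(3). Iterated commutators map its tensor powers onto the successive quotients of the lower central series of $\pi_1X$. This series is finite, so $\pi_1X$ is bounded. Now let $n \ge 2$ and assume that $\pi_iX$ is bounded for $i<n$. The map $\pi_nX\otimes\Q \to H_n(X;\Q)$ is an isomorphism by the rational Hurewicz theorem and is zero by Proposition~\ref{prop:hurewicz}. Thus $\pi_nX$ is torsion. It is derived $p$-complete by Theorem~\ref{thm:standard}(1), hence bounded by Lemma~\ref{lem:algebra}(3).

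The other direction is the usual Serre class argument, which we spell out. Call a connected space \emph{small} if its integral homology is bounded in each positive degree. For a fibration with small fiber and untwisted coefficients, the terms $E^2_{s,t}$ with $t>0$ of the Serre spectral sequence are bounded. Since bounded abelian groups are closed under subquotients and extensions, the total space is then small if and only if the base is. If $A$ is an abelian group with $p^eA=0$, then $p^e$ kills the reduced homology of $K(A,1)$: this holds for cyclic $A$, hence for finite $A$ by the split K\"unneth sequence, and hence in general by passing to filtered colimits. The path fibrations now show that $K(A,m)$ is small for all $m \ge 1$.

Suppose that all homotopy groups of $X$ are bounded. As $X$ is nilpotent, each of its Postnikov sections is built from a point by finitely many principal fibrations with fibers $K(A,m)$, where $m \ge 1$ and $A$ is an abelian subquotient of $\pi_mX$ \cite[Ch.~II, 4.7]{BK}. So all Postnikov sections of $X$ are small, and therefore $X$ is small. The Atiyah--Hirzebruch spectral sequence $H_s(X;\pi_t\bS) \Rightarrow \pi_{s+t}\Si X$ then shows that each $\pi_k\Si X$ is bounded, and in particular derived $p$-complete. By Theorem~\ref{thm:standard}(3), $\Si X$ is $p$-complete.
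\end{proof}

\end{document}
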